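\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\mathrm d}

\title{Abelian relations by elimination and quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Web geometry, abelian relations, Liouvillian functions, Abel's method}
\subjclass[2020]{Primary 53A60; Secondary 12H05, 39B32}

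\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Fazoli and Pereira that
the abelian relations of a codimension-one web on a complex projective
manifold are Liouvillian.
\end{abstract}

\maketitle

\section{Introduction}

In one of his first papers, Abel \cite{Abel} observed that a single
\emph{functional equation} can determine several unknown functions, because
differentiation removes them one at a time. Take
\[
   F(x)+G(y)+H(xy)=0.
\]
The operator $\partial_x$ removes $G$, and then $x\partial_x-y\partial_y+1$
removes $H$. What remains is $xF''+F'=0$, and two quadratures lead to the
logarithm.

The general equation of this type, $F_1(U_1)+\cdots+F_k(U_k)=0$, is studied
in web geometry. The families of level sets of $U_1,\ldots,U_k$ form a
\emph{web}, and the differentials of the $k$ summands form an \emph{abelian
relation} of that web. The classical solutions include abelian integrals,
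which come from Abel's addition theorem, and the dilogarithm, which appears
in Bol's web \cite{Bol}; see \cite{PP} for a survey.

All these solutions are \emph{Liouvillian}: they are built from rational
functions by algebraic operations, primitives and exponentials. Mar\'in,
Pereira and Pirio showed that this is always so for planar webs with a
transverse infinitesimal automorphism, and conjectured it for all webs
\cite[Proposition~3.1 and Conjecture~5.1]{MPP}. Fazoli and Pereira recently
proved the conjecture for webs on projective varieties
\cite[Theorem~1.1]{FP}.

\begin{theorem}[Fazoli--Pereira]\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension $n\geq2$,
carrying a codimension-one $k$-web $\W$. There is a dense Zariski-open set of
regular points of $\W$ at each of which all germs of abelian relations are
defined over a Liouvillian extension of $\C(X)$.
\end{theorem}

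Their proof uses transverse jets, transversely affine structures, composition
series of differential modules, and descent along fibrations. The proof given
here follows the example above. Abel's elimination produces a composition of
first-order operators, and the new step is to keep this composition factored
and to invert the factors one at a time. We use calculus, linear algebra and
analytic continuation, and no differential Galois theory. The only result
quoted from web geometry is Bol's bound on the rank, which serves to make the
Zariski-open set independent of the relation. The conjecture over an
arbitrary differential field is not addressed.

Several ingredients come from earlier work. For rational $U_i$ in two
variables, Pirio \cite{PirioSelecta} carried out Abel's elimination and then
fixed one variable, obtaining linear differential equations for the $F_i$.
The division into foliations with and without algebraic first integrals is
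taken from \cite{FP}. Proposition~\ref{prop:no-first-integral} is a condensed
version of \cite[\S\S4--6]{FP}: the minimal annihilator, the use of its
second coefficient and the reduction to constant coefficients all appear
there, and the use of that coefficient is traced there to
\cite[\S5.2.5]{PirioThesis}. Restriction to a general fibre occurs in
\cite[Theorem~8.7]{FP}, and recovering a sum of products from finitely many
of its slices is a standard device for functional equations of Levi-Civita
type. Proposition~\ref{prop:slices} combines these last two ideas. Applied to
the factors of Abel's operator, it replaces the theory of differential
modules developed in \cite[\S\S7--9]{FP}.

\subsection*{Structure of the paper}
Section~\ref{sec:liouvillian} introduces a ring $\LL$ of Liouvillian
functions, and Section~\ref{sec:webs} sets up Abel's elimination for a
relation $u_1+\cdots+u_k=0$. Section~\ref{sec:without} shows that $u_i\in\LL$
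when the corresponding foliation has no algebraic first integral.
Section~\ref{sec:with} shows how to invert one first-order factor for the
other foliations. Section~\ref{sec:proof} puts the two cases together.

\section{Liouvillian functions}\label{sec:liouvillian}

This section fixes terminology and explains why the base point may be moved
freely during the proof.

\begin{definition}
Let $L\supset\C(X)$ be a field of meromorphic germs at a point of $X$. A
germ of a one-form is \emph{defined over} $L$ if it is an $L$-linear
combination of rational one-forms. We call $L$ a \emph{Liouvillian extension}
of $\C(X)$ if
\[
   \C(X)=L_0\subset\cdots\subset L_r=L,\qquad L_j=L_{j-1}(g_j),
\]
where, for each $j$, either $g_j$ is algebraic over $L_{j-1}$, or one of
$\dd g_j$ and $\dd g_j/g_j$ is defined over $L_{j-1}$.
\end{definition}

The $L_j$ are then differential fields with field of constants $\C$, so this
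agrees with the definition in \cite{FP}.

For a nonempty connected open set $B\subset X$, let $K=K(B)$ be the field of
meromorphic functions on $B$ that are algebraic over $\C(X)$. Its elements
are called \emph{algebraic}, and so are $K$-linear combinations of rational
one-forms or of rational vector fields. Algebraic vector fields preserve $K$.

\begin{definition}
A \emph{chain} is a sequence $g_1,\ldots,g_r$ of holomorphic functions on a
nonempty connected open subset of $X$ such that each $g_j$ is algebraic, or
is the exponential of an earlier term, or satisfies
\[
   \dd g_j=\sum_{l<j}h_l\,\dd g_l
   \qquad\text{with } h_l\in\C[g_1,\ldots,g_{j-1}].
\]
We denote by $\LL=\LL(B)$ the set of meromorphic functions on $B$ whose
restriction to some open subset is a term of a chain.
\end{definition}

\begin{lemma}\label{lem:chains}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
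\item At each point of its domain, a chain generates a Liouvillian extension
of $\C(X)$ over which all the $\dd g_j$ are defined.
\item For each chain there is a proper algebraic subset $Z\subset X$ such
that the chain continues analytically, as a chain, along every path in
$X\setminus Z$ starting in its domain.
\item Membership in $\LL$ can be tested on any nonempty connected open subset
of $B$. Any finitely many elements of $\LL$ are, on some open subset, terms
of one chain.
\item $\LL$ is a $K$-algebra stable under algebraic vector fields. It
contains the exponentials of its holomorphic elements, and every meromorphic
$g$ with $\dd g=\sum h_l\,\dd g_l$ for some $h_l,g_l\in\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows by induction on the length of the chain. For (ii), take
the minimal polynomials of the algebraic terms, and let $Z$ contain the poles
of their coefficients and the zeros of their discriminants. The algebraic
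terms continue along all paths in $X\setminus Z$. Exponentials and primitives
of closed forms create no new singularities, and the defining identities
persist.

Since $B\setminus Z$ is connected, (ii) shows that an element of $\LL$ is a
term of a chain near every point of $B$ outside a proper algebraic subset.
Chains with a common domain can be concatenated, which gives (iii). Sums,
products, primitives and exponentials of terms may be appended to a chain.
Finally, if $v$ is an algebraic vector field, then $v(g_j)$ is algebraic, or
equals $g_jv(g_l)$ with $l<j$, or equals $\sum_{l<j}h_lv(g_l)$. Induction on
$j$ completes the proof of (iv).
\end{proof}

\begin{convention}
By Lemma~\ref{lem:chains}(iii), we may replace $B$ by any smaller nonempty
connected open set, and we do so finitely many times without comment. In
particular, finitely many given functions may be assumed holomorphic, the
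nonzero ones nowhere zero, and closed forms exact.
\end{convention}

\section{Webs and Abel's elimination}\label{sec:webs}

\subsection{Webs and abelian relations}
The web $\W$ is given by a rational symmetric $k$-form on $X$. Its regular
points form a dense Zariski-open set $U$. Near each of them the form is
proportional to a product of $k$ one-forms defining pairwise transverse
smooth foliations $\F_1,\ldots,\F_k$.

An \emph{abelian relation} at $x\in U$ is a $k$-tuple of germs of closed
holomorphic one-forms with sum zero, the $i$-th of which vanishes on the
leaves of $\F_i$. Their primitives vanishing at $x$ satisfy
\begin{equation}\label{eq:relation}
   u_1+\cdots+u_k=0,
\end{equation}
where $u_i$ is a \emph{first integral} of $\F_i$, that is, a function locally
constant on its leaves. \emph{Bol's bound} states that the abelian relations
at any $x\in U$ form a vector space of dimension at most $(k-1)(k-2)/2$; see
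\cite[Chapter~2]{PP}. (The case $n>2$ follows from the planar one by
restriction to a general surface through $x$.)

From now on $B\subset U$ is so small that the $\F_i$ are defined on $B$, and
that there are rational functions $z_1,\ldots,z_n$ forming coordinates on $B$
with $\partial/\partial z_1$ transverse to every $\F_i$. Put
$\partial_\ell=\partial/\partial z_\ell$ and $\partial=\partial_1$. Let
$\omega_i$ be the one-form defining $\F_i$ with $\omega_i(\partial)=1$. The
symmetric product $\omega_1\cdots\omega_k$ is rational, being the form that
gives $\W$ divided by its coefficient of $\dd z_1^k$. Evaluating it on
$T\partial-\partial_\ell$ shows that
$\prod_i(T-\omega_i(\partial_\ell))\in\C(X)[T]$. Hence each $\omega_i$ is
algebraic.

\subsection{Elimination}
Let $K[\partial]$ be the ring of differential operators $\sum p_j\partial^j$
with $p_j\in K$. We write $(\F,\omega)$ for any one of the pairs
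$(\F_i,\omega_i)$.

\begin{lemma}\label{lem:order}
Let $P\in K[\partial]$ be nonzero of order $m$, and let $v$ be an algebraic
vector field. There is $P^v\in K[\partial]$ such that $v(Pf)=P^vf$ for every
local first integral $f$ of $\F$. If $\omega(v)\neq0$, then $P^v$ has order
$m+1$. If $\omega(v)=0$, then $P^v$ has order at most $m$.
\end{lemma}

\begin{proof}
Since $\dd f=(\partial f)\,\omega$, we have
$\partial_\ell\partial^jf=\partial^j(\omega(\partial_\ell)\,\partial f)$. For
$P=\sum p_j\partial^j$ we may therefore take
\[
   P^v=\sum_j v(p_j)\,\partial^j
       +\sum_\ell v(z_\ell)\,P\circ\bigl(\omega(\partial_\ell)\,\partial\bigr).
\]
The coefficient of $\partial^{m+1}$ in this operator is $p_m\,\omega(v)$.
\end{proof}

\begin{lemma}[Abel's elimination]\label{lem:abel}
Let $J\subset\{1,\ldots,k\}$. For $j\in J$, let $u_j$ be a first integral of
$\F_j$ and let $v_j$ be an algebraic vector field tangent to $\F_j$. There is
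a possibly empty composition $Q$ of operators of the form $v_j-b$, with
$j\in J$ and $b\in K$, such that $Qu_j=0$ for all $j\in J$.
\end{lemma}

\begin{proof}
Start with the identity and treat the indices in turn. Composing $Q$ on the
left with new factors preserves the equations already obtained. When $j$ is
reached, Lemma~\ref{lem:order} for $\F_j$ gives $Qu_j=Pu_j$ with
$P\in K[\partial]$. If $P\neq0$, the order of $P^{v_j}$ is at most that of
$P$, so for a suitable $b\in K$ the operator $P^{v_j}-bP$ is zero or has
smaller order. Replace $Q$ by $(v_j-b)Q$ and $P$ by $P^{v_j}-bP$, and repeat
until $P=0$.
\end{proof}

\begin{corollary}\label{cor:equation}
Each term $u_i$ of \eqref{eq:relation} is annihilated by a nonzero element of
$K[\partial]$.
\end{corollary}

\begin{proof}
For $j\neq i$, choose an algebraic $v_j$ with $\omega_j(v_j)=0$ and
$\omega_i(v_j)\neq0$. Lemma~\ref{lem:abel} gives an operator $Q$ that
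annihilates every $u_j$ with $j\neq i$, and hence also $u_i$. By
Lemma~\ref{lem:order} for $\F_i$, each factor of $Q$ raises the order by
exactly one. So $Qu_i=Pu_i$ for some nonzero $P\in K[\partial]$.
\end{proof}

\section{Foliations without algebraic first integrals}\label{sec:without}

For these foliations, a suitable choice of transverse coordinate turns the
equation of least order satisfied by $u_i$ into one with constant
coefficients.

\begin{proposition}\label{prop:no-first-integral}
Suppose that $\F$ has no nonconstant algebraic first integral on any
connected open subset of $B$. If a first integral $u$ of $\F$ is annihilated
by a nonzero element of $K[\partial]$, then $u\in\LL$.
\end{proposition}

\begin{proof}
We may assume $u\neq0$. Let
$P=\partial^m+p\,\partial^{m-1}+\cdots\in K[\partial]$ be the monic operator
of least order with $Pu=0$. If $m=1$, then $\dd u/u=-p\,\omega$ is algebraic
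and $u\in\LL$. Assume $m\geq2$. Let $v$ range over the vector fields
$\partial_\ell-\omega(\partial_\ell)\partial$, which span the tangent spaces
of $\F$. The operator $P^v$ annihilates $u$ and has order at most $m$, so
minimality gives $P^v=b_vP$ with $b_v\in K$.

Given a nonconstant first integral $s$, put
\[
   \rho=\partial s,\qquad \lambda=\partial\rho/\rho,\qquad
   \delta=\rho^{-1}\partial.
\]
Thus $\dd s=\rho\,\omega$, and $\delta$ acts on first integrals as
$\dd/\dd s$. There are unique meromorphic functions $a_j$, depending on $s$,
such that
\begin{equation}\label{eq:normal}
   P=\rho^m\sum_{j=0}^m a_j\,\delta^{m-j},\qquad a_0=1.
\end{equation}
Since $\rho^j\circ\partial\circ\rho^{-j}=\partial-j\lambda$, induction on $j$
gives
\begin{equation}\label{eq:powers}
   \rho^j\delta^j=(\partial-(j-1)\lambda)\cdots(\partial-\lambda)\,\partial.
\end{equation}

\emph{Step 1: for every $s$, the $a_j$ are first integrals and
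$v(\rho)/\rho\in K$.}
If $f$ is a first integral, so is each $\delta^jf$, and the identity
$v(Pf)=b_vPf$ reads
\[
   \sum_{j=0}^m\bigl(v(\rho^ma_j)-b_v\,\rho^ma_j\bigr)\,\delta^{m-j}f=0.
\]
Taking $f=1,s,\ldots,s^m$ in turn shows that all the coefficients vanish. For
$j=0$ this says that $v(\rho)/\rho=b_v/m$, and the other values of $j$ then
give $v(a_j)=0$.

\emph{Step 2: $s$ can be chosen with $\lambda\in K$.}
Start from any $s$ and put $q=m(m-1)/2\neq0$. Comparing coefficients of
$\partial^{m-1}$ in \eqref{eq:normal}, with the help of \eqref{eq:powers},
gives $p=a_1\rho-q\lambda$. By Step~1, $a_1$ is a function of $s$, so there
is a nonconstant function $h$ of one variable with $h''(s)/h'(s)=-a_1/q$.
Replacing $s$ by $h(s)$ multiplies $\rho$ by $h'(s)$, and so replaces
$\lambda$ by $\lambda-a_1\rho/q=-p/q\in K$.

\emph{Step 3: $s$ can be chosen with $\lambda\in K$ and all $a_j$ constant.}
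Whenever $\lambda\in K$, we have
\begin{equation}\label{eq:algebraic}
   \dd\rho/\rho\ \text{ is algebraic},\qquad a_j\rho^j\in K
   \quad(0\leq j\leq m).
\end{equation}
The first assertion follows from Step~1. For the second, the operators
\eqref{eq:powers} form a $K$-basis of $K[\partial]$, and $a_j\rho^j$ is the
coefficient of $\rho^{m-j}\delta^{m-j}$ in $P$.

Take $s$ as in Step~2 and suppose that some $a_j$ is nonconstant. Then
$\log a_j$ is a nonconstant first integral, and its differential is algebraic
by \eqref{eq:algebraic}. Take it as the new $s$. Now $\rho\in K$, so
$\lambda\in K$ and \eqref{eq:algebraic} applies again. The new $a_j$ are
therefore algebraic first integrals, and by hypothesis they are constant.

With $s$ as in Step~3, both $\rho=\exp\int\dd\rho/\rho$ and
$s=\int\rho\,\omega$ lie in $\LL$. The equation $Pu=0$ has constant
coefficients in the variable $s$. Hence $u$ is a $\C$-linear combination of
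functions $s^je^{\mu s}$ with $\mu\in\C$, and $u\in\LL$.
\end{proof}

\section{Foliations with algebraic first integrals}\label{sec:with}

The next proposition inverts one factor of Abel's operator. In its
application, $y_1$ will be an algebraic first integral of one of the
foliations.

\begin{proposition}\label{prop:slices}
Let $y_1,\ldots,y_n$ be algebraic functions forming coordinates on $B$, and
let
\[
   g=a_1f_1(y_1)+\cdots+a_rf_r(y_1),
\]
where $a_\nu\in K$ and the $f_\nu$ are holomorphic functions of one variable.
If $h=\partial g/\partial y_1-bg$ lies in $\LL$ for some $b\in K$, then
$g\in\LL$.
\end{proposition}

\begin{proof}
We show that the general slices of $g$ lie in $\LL$, and that $g$ is a
$K$-linear combination of them.

Shrink $B$ to a polydisc $D\times D'\subset\C\times\C^{n-1}$ in the
coordinates $y$, on which $b$ and the $a_\nu$ are holomorphic and $h$ is a
term of a chain. For $c\in D'$ and $\varphi$ holomorphic on $B$, define the
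\emph{slice} $\varphi^c$, again a function on $B$, by
\[
   \varphi^c(y)=\varphi(y_1,c).
\]
The $y_\ell$ form a transcendence basis of $K$ over $\C$. So $\varphi$ is
algebraic exactly when $\Pi(y,\varphi)=0$ for some nonzero polynomial $\Pi$.
In that case $\Pi(y_1,c,\varphi^c)=0$, and $\varphi^c$ is algebraic for all
$c$ outside a proper algebraic subset. The other two kinds of identity in the
definition of a chain are preserved by pullback under $y\mapsto(y_1,c)$.
Hence there is a dense set $C\subset D'$ such that $a_\nu^c,b^c\in K$ and
$h^c\in\LL$ for all $c\in C$.

For $c\in C$, the slice $g^c$ satisfies the ordinary differential equation
$\dd g^c/\dd y_1-b^cg^c=h^c$. Therefore, for a suitable choice of primitives,
\[
   g^c=e^{\beta}\int e^{-\beta}h^c\,\dd y_1\in\LL,
   \qquad\text{where } \beta=\int b^c\,\dd y_1.
\]

Now put $a=(a_1,\ldots,a_r)\in K^r$. Choose $c_1,\ldots,c_d\in C$ such that
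$a^{c_1},\ldots,a^{c_d}$ is a basis of the $K$-span of the vectors $a^c$,
$c\in C$. Let $M$ be any minor of size $d+1$ of the matrix with rows
$a,a^{c_1},\ldots,a^{c_d}$. For $c\in C$, its slice $M^c$ is a minor formed
from the dependent rows $a^c,a^{c_1},\ldots,a^{c_d}$, so $M^c=0$. Since $C$
is dense, $M=0$. Consequently $a=\sum_l\kappa_l\,a^{c_l}$ with
$\kappa_l\in K$. Slicing does not change the functions $f_\nu(y_1)$, so
$g=\sum_l\kappa_l\,g^{c_l}\in\LL$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first treat one relation on a small open set, and then pass to a general
point by analytic continuation.

\begin{proposition}\label{prop:local}
Every term of a relation \eqref{eq:relation} on $B$ lies in $\LL$.
\end{proposition}

\begin{proof}
Suppose that $I=\{i\mid u_i\notin\LL\}$ is nonempty. By
Corollary~\ref{cor:equation} and Proposition~\ref{prop:no-first-integral},
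after shrinking $B$, each $\F_i$ with $i\in I$ has a nonconstant algebraic
first integral $t_i$.

Fix $i\in I$, write $u_i=F(t_i)$, and put $J=I\setminus\{i\}$. For each
$j\in J$ we have $\dd t_i\wedge\dd t_j\neq0$. So $y_1=t_i$ and $y_2=t_j$ can
be completed by $n-2$ of the $z_\ell$ to a system of algebraic coordinates.
Let $v_j$ be the vector field $\partial/\partial y_1$ of this system. It is
algebraic and tangent to $\F_j$, and $v_j(t_i)=1$.

Lemma~\ref{lem:abel} provides an operator $Q=Q_N\cdots Q_1$, with each $Q_l$
of the form $v_j-b$, which annihilates $u_j$ for all $j\in J$. Put $g_0=u_i$
and $g_l=Q_lg_{l-1}$. Since $Q$ preserves $\LL$, relation \eqref{eq:relation}
gives
\[
   g_N=Qu_i=-\sum_{j\notin I}Qu_j\in\LL.
\]
Each $g_l$ is a $K$-linear combination of
$F(t_i),F'(t_i),\ldots,F^{(l)}(t_i)$. Hence Proposition~\ref{prop:slices},
applied in the coordinates attached to $Q_l$, shows that $g_l\in\LL$ implies
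$g_{l-1}\in\LL$. Descending from $l=N$, we get $u_i=g_0\in\LL$, which
contradicts $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Bol's bound, there is a point of $U$ at which the space of abelian
relations has the largest dimension. On a small ball $B$ around it, represent
a basis of this space by relations of the form \eqref{eq:relation}. By
Proposition~\ref{prop:local} and Lemma~\ref{lem:chains}(iii), all their terms
belong to one chain on an open set $B'\subset B$. Let $Z$ be the algebraic
set given for this chain by Lemma~\ref{lem:chains}(ii).

Let $x\in U\setminus Z$. The set $U\setminus Z$ is connected, so it contains
a path from a point of $B'$ to $x$. Continue the chain and the foliations
along this path. The chosen basis becomes a linearly independent family of
abelian relations at $x$, which is a basis because its cardinality is the
largest possible. By Lemma~\ref{lem:chains}(i), the continued chain generates
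a Liouvillian extension of $\C(X)$ over which this basis is defined. Every
abelian relation at $x$ is therefore defined over that extension.
\end{proof}

\end{document}
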